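# Stable processes conditioned to stay in arbitrary cones and in Weyl chambers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou, Rivero and Satitkanitkul conditioned the isotropic stable process to stay in a Lipschitz cone, and started the conditioned process from the apex. We prove this, with a polynomial rate in total variation, for every open cone. The theorem also covers anisotropic processes with singular Lévy measure, including $n$ independent stable particles conditioned to stay ordered. For identically distributed particles the survival exponent grows linearly in $n$, whereas it is quadratic for Brownian particles. Finally, we exhibit a symmetric stable process whose survival probability in a quadrant is not asymptotic to any power.

## 1. Results

Let $X$ be a strictly $\alpha$-stable Lévy process in $\mathbb R^d$, $0<\alpha<2$, with Lévy measure
$$\nu(B)=\int_{\mathbb S^{d-1}}\sigma(dv)\int_0^\infty 1_B(rv)\,r^{-1-\alpha}dr .$$
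We assume throughout that **no projection $\langle\xi,X\rangle$ with $\xi\ne0$ is almost surely monotone.**

A *cone* is a nonempty open set $\Gamma\subset\mathbb R^d\setminus\{0\}$ that is invariant under dilations. Put
$$\tau=\inf\{t\ge0:X_t\notin\Gamma\},\qquad Q_tf(x)=\mathbb E_x[f(X_t);\tau>t].$$

### Previous work

For the isotropic process, Bañuelos and Bogdan [2] constructed the homogeneous harmonic function of a cone. For Lipschitz cones, Bogdan, Palmowski and Wang [6] found the survival asymptotics and the Yaglom limit. In the same setting, Kyprianou, Rivero and Satitkanitkul [8, Theorems 3.1 and 3.3] constructed the conditioned process and proved that it converges in the Skorokhod space as the starting point tends to the apex.

Bogdan, Knosalla, Leżaj and Pilarczyk [4] extended the survival asymptotics, entrance law and Yaglom limit to $\kappa$-fat cones. The most general result known to us is that of Leżaj [9]. It treats $\kappa$-fat cones when $\sigma$ has a density bounded above and away from zero.

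All these works rest on the boundary Harnack principle, and in all of them the homogeneity exponent $\beta$ is less than $\alpha$. The Yaglom limit for processes with independent components is listed as open in [1]. Conditioning stable processes to stay in a Weyl chamber is called an outstanding problem in [8]. Simulations for three ordered particles appear in [12].

### New results

**Theorem 1.** *Assume one of the following.*

* **(A)** *$\nu(\Gamma)>0$, and either $\Gamma$ is connected or $\operatorname{supp}\nu=-\operatorname{supp}\nu$.*
* **(B)** *$\Gamma=\{\ell_1>0,\dots,\ell_m>0\}$ for linear forms $\ell_i$ of norm one, and there is $\theta\in(0,1]$ such that, for $\sigma$-a.e. $v$ and every $i$, either $\ell_i(v)=0$ or $|\ell_i(v)|\ge\theta$.*

*Then there exist $\beta\ge0$, $\eta>0$, $C<\infty$, a continuous function $M:\Gamma\to(0,\infty)$ homogeneous of degree $\beta$, and a probability measure $\mu$ on $\Gamma$, with the following properties.*

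1. *$Q_tM=M$ for all $t$, and $\mu(M)=1$.*

2. *Put $n_t(B)=t^{-\beta/\alpha}\mu(t^{-1/\alpha}B)$. For all $x\in\Gamma$ and $t\ge|x|^\alpha$,*
$$\int_\Gamma\big(t^{\beta/\alpha}+M(y)\big)\,\Big|\frac{Q_t(x,\cdot)}{M(x)}-n_t\Big|(dy)\le C\big(|x|t^{-1/\alpha}\big)^\eta. \tag{1}$$
*In particular, $\mathbb P_x(\tau>t)=M(x)t^{-\beta/\alpha}\big(1+O((|x|t^{-1/\alpha})^\eta)\big)$, and the law of $t^{-1/\alpha}X_t$ given $\tau>t$ converges to $\mu$ in total variation.*

3. *As $s\to\infty$, $\mathbb P_x(\cdot\mid\tau>s)$ converges in total variation on each $\mathcal F_t$ to the self-similar Markov law $\mathbb P^\triangleleft_x$ with density $1_{\{\tau>t\}}M(X_t)/M(x)$.*

4. *There is a self-similar Markov law $\mathbb P^\triangleleft_0$ on càdlàg paths, with the same transitions, under which $X_0=0$ and $X_t\in\Gamma$ for all $t>0$. The map $x\mapsto\mathbb P^\triangleleft_x$ is continuous on $\Gamma\cup\{0\}$ for weak convergence in the Skorokhod space. The laws of $(X_s)_{s\ge t}$ under $\mathbb P^\triangleleft_x$ and $\mathbb P^\triangleleft_0$ differ by at most $C(|x|t^{-1/\alpha})^\eta$ in total variation.*

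*Under (A) we have $\beta<\alpha$.*

If $\sigma$ has full support, then (A) holds for **every** cone. So Theorem 1 contains the two theorems of [8]. It also removes fatness, and the need for a spherical density, from the survival asymptotics and Yaglom limits of [4, 9]. To our knowledge the rate is new even for the isotropic process in a general Lipschitz cone. We do not extend the pointwise heat kernel estimates of [4, 9] or the duality results of [8].

Condition (B) holds for **every** convex polyhedral cone when $\sigma$ has finite support. It therefore covers independent coordinates in any Weyl chamber.

**Theorem 2.** *Let $X^1,\dots,X^n$, $n\ge2$, be independent copies of a non-monotone strictly $\alpha$-stable process. Theorem 1 applies to $\Gamma=\{x_1<\dots<x_n\}$, and the exponents $\beta_n$ satisfy*
$$\beta_2=\alpha/2,\qquad \beta_{n+1}<\beta_n+\alpha,\qquad \lim_{n\to\infty}\beta_n/n=\alpha .$$

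For Brownian particles $\beta_n=n(n-1)/2$. We do not determine the exact stable exponents for $n\ge3$.

The hypothesis "(A) or (B)" cannot simply be dropped, even for a quadrant.

**Theorem 3.** *For each $\alpha\in(0,2)$ there is a nondegenerate symmetric $\alpha$-stable process in $\mathbb R^2$ such that, for $\Gamma=(0,\infty)^2$, every $x\in\Gamma$ and $t\to\infty$,*
$$c_x\,t^{-3/2}(\log t)^{-2}\le\mathbb P_x(\tau>t)=o(t^{-3/2}),\qquad c_x>0.$$

**Method.** We use no Harnack principle. Section 3 reduces Theorem 1 to two survival estimates. It uses the Ornstein–Uhlenbeck rescaling, as in [4, 9], and a Lyapunov function, as in quasi-stationary theory [7]. The main new step is Section 6, which proves those estimates under (B) by induction on the number of faces.

## 2. Preliminaries

Constants $c,C$ may change from line to line. Write
$$\Gamma_r=\{x\in\Gamma:|x|\le r\},\qquad\delta(x)=\operatorname{dist}(x,\Gamma^c),\qquad X^*_t=\sup_{s\le t}|X_s|,$$
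$$u_r(x)=\mathbb P_x(\tau>r^\alpha),\qquad u=u_1 .$$
Thus $u_r(x)=u(x/r)$, and $u_r=0$ off $\Gamma$.

By the standing assumption, $\sigma$ is not carried by a hyperplane. Fourier inversion then shows that $X_t$ has a density bounded by $Ct^{-d/\alpha}$. Dynkin's formula, applied to a smooth cutoff at scale $r$, gives
$$\mathbb P_x\Big(\sup_{s\le\varrho}|X_s-x|\ge r\Big)\le Cr^{-\alpha}\,\mathbb E_x\varrho \tag{2}$$
for every bounded stopping time $\varrho$.

The next lemma is a known support property (compare [11]). We include a proof.

**Lemma 4.** *For all $w\in\mathbb R^d$ and $t,\varepsilon>0$, we have $\mathbb P_0(\sup_{s\le t}|X_s-sw|<\varepsilon)>0$.*

*Proof.* With positive probability there is no jump longer than $h$ before time $t$. Given this, $X$ is a compensated sum of jumps plus a drift $b_h$.

Choose a bounded $g_0$ with $\int v\,g_0(v)\,\sigma(dv)=w-b_h$. If $\alpha\le1$ we can take $g_0\ge0$, because $\sigma$ is then not carried by a closed half-space. (For $\alpha=1$, recall that strict stability forces $\int v\,\sigma(dv)=0$.) For $k<h/2$ put
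$$g(rv)=g_0(v)1_{\{k<r<2k\}}\Big/\int_k^{2k}s^{-\alpha}ds .$$
For small $k$ we have $g\ge-1/2$ and $\int|z|^2|g|\,d\nu=O(k)$.

Multiplying the jump intensity by $1+g$ gives an equivalent law on $[0,t]$. Under it, $X_s-sw$ is a martingale whose variance at time $t$ is $O(h^{2-\alpha})+O(k)$. Take $h$ small, then $k$ small, and apply Doob's inequality. ∎

**Lemma 5.** *For $t>0$, the map $x\mapsto Q_t(x,\cdot)$ is continuous on $\Gamma$ in total variation. Under (A) or (B),*

**(H0)** *$Q_t(x,O)>0$ for all $t>0$, $x\in\Gamma$ and nonempty open $O\subset\Gamma$.*

*Proof.* Suppressing the killing during $[0,\varepsilon]$ changes $Q_t(x,\cdot)$ by at most $C\varepsilon\,\delta(x)^{-\alpha}$, by (2). The modified kernel is continuous in total variation because $X_\varepsilon$ has a density. This proves the first claim.

Write $x\to y$ if $Q_t(x,O)>0$ for all $t>0$ and all neighbourhoods $O$ of $y$. This relation is transitive by the first claim. By Lemma 4 it holds when the segment $[x,y]$ lies in $\Gamma$. This settles the case of connected $\Gamma$.

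It also holds when $x,y\in\Gamma$ and $y-x\in\operatorname{supp}\nu$. Indeed, the process can make one early jump close to $y-x$ and otherwise move little. Now suppose the support is symmetric and $v\in\Gamma\cap\operatorname{supp}\nu$. For large $\lambda$ we get $x\to x+\lambda v\to y+\lambda v\to y$. ∎

We also use a form of the "hole-filling" trick from elliptic regularity.

**Lemma 6.** *Let $f:(0,\infty)\to[0,1]$ be measurable and put $G(s)=\int_s^\infty f(r)r^{-1-\alpha}dr$. If $G(s)\le Ks^{-\alpha}f(s)$ for all $s$, then $G(r)\le(s/r)^{1/K}G(s)$ for $r\ge s$.*

*Proof.* Almost everywhere, $sG'(s)=-s^{-\alpha}f(s)\le-G(s)/K$. ∎

## 3. A criterion

Put $U(r)=\sup_{\Gamma_1}u_r$ and $\beta_0=\liminf_{r\to\infty}\big(-\log U(r)/\log r\big)$.

**Proposition 7.** *Assume (H0) and the following.*

**(H1)** *For some $q>\beta_0$, we have $\mathbb P_x(X^*_1>r,\ \tau>r^\alpha)\le Cr^{-q}u(x)$ for all $x\in\Gamma_1$ and $r\ge1$.*

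**(H2)** *For each $r\in(0,1)$, we have $u_r\le C_ru$ on $\Gamma_1$. Moreover, $\epsilon(L):=\sup_{x\in\Gamma_1}\mathbb P_x(X_1^*>L\mid\tau>1)\to0$ as $L\to\infty$.*

*Then conclusions 1–4 of Theorem 1 hold with $\beta=\beta_0$.*

*Proof.* For $a\ge1$ let
$$T_af(x)=\mathbb E_x\big[f(X_{a^\alpha-1}/a);\ \tau>a^\alpha-1\big].$$
Scaling gives $T_aT_b=T_{ab}$.

**Step 1: a Lyapunov function.** Fix $p\in(\beta_0,q)$ and set
$$W(x)=u(x)+p\int_1^{1\vee|x|}r^{p-1}u_r(x)\,dr .$$
Since $u_r$ decreases in $r$, we have $W(x)\le(1\vee|x|)^pu(x)$, and $r^pu_r(x)\le W(x)$ for $1\le r\le1\vee|x|$. Also
$$a^pW(y/a)=a^pu_a(y)+p\int_a^\infty r^{p-1}u_r(y)1_{\{|y|>r\}}dr .$$
Put $R=a\vee|x|$. The Markov property gives
$$a^pT_aW(x)\le a^pu_a(x)+p\int_a^Rr^{p-1}u_r(x)\,dr+p\int_R^\infty r^{p-1}\,\mathbb P_x(X^*_{R^\alpha}>r,\ \tau>r^\alpha)\,dr .$$
By (H1) and scaling, the last probability is at most $C(R/r)^qu_R(x)$. So the last term is at most $CR^pu_R(x)$. Hence, with $C_0$ independent of $a$,
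$$T_aW\le C_0a^{-p}W\ \text{ on }\Gamma\setminus\Gamma_a,\qquad T_aW\le C_0u\ \text{ on }\Gamma_a. \tag{3}$$

**Step 2: an eigenfunction.** Use the norm $\|f\|=\sup|f|/W$. The operator norms $\|T_a\|$ are bounded and submultiplicative. So $\beta:=-\lim_{a\to\infty}\log\|T_a\|/\log a\ge0$ exists, and $\|T_a\|\ge a^{-\beta}$. On $\Gamma_1$ we have $\mathbb P_x(\tau>2a^\alpha)\le T_au(x)\le\|T_a\|$. Thus $\beta\le\beta_0<p$.

Put $T=a^\beta T_a$ and $\kappa=C_0a^{\beta-p}$. As $a\to\infty$ we have $1\le\|T\|=a^{o(1)}$. So we can fix $a$ with $a^\alpha\ge3$ and $\kappa\|T\|\le1/2$. The operator $T$ has spectral radius one. The Markov property at time $1$ and the density bound give
$$T(x,dy)\le Cu(x)\,dy. \tag{4}$$

For $0<z<1$ let $G_z=\sum_{n\ge0}z^nT^nW$. Then $\|G_z\|\to\infty$ as $z\uparrow1$. Otherwise $G_1=\sum_n T^nW$ would satisfy $W\le G_1\le CW$ and $TG_1=G_1-W\le(1-1/C)G_1$, so the spectral radius would be less than one.

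Put $M_z=G_z/\|G_z\|$. Then
$$M_z=zTM_z+W/\|G_z\|. \tag{5}$$
By (3), $M_z\le(\kappa+o(1))W$ off $\Gamma_a$. Inserting this bound and (4) into (5), we obtain
$$1=\|M_z\|\le C\int_{\Gamma_a}M_z\,dy+\tfrac12+o(1). \tag{6}$$

Take a sequence $z\uparrow1$ along which $M_z/W$ converges weak-$*$ in $L^\infty(\Gamma)$. Each measure $W(y)T(x,dy)$ is finite and absolutely continuous. So, by (5), $M_z$ converges pointwise to a function $M$ with $0\le M\le W$. Dominated convergence gives $TM=M$, and (6) gives $M\not\equiv0$. By Lemma 5, $M=TM$ is lower semicontinuous. By (H0) it is then positive everywhere.

Replace $M$ by $\int_1^ab^\beta T_bM\,db/b$. The integrand $b^\beta T_bM$ is periodic in $\log b$, so now
$$b^\beta T_bM=M\quad(b\ge1),\qquad0<M\le CW. \tag{7}$$
The new $M$ is again lower semicontinuous.

**Step 3: geometric ergodicity.** By (H2) and scaling, there is $L$ such that, for $x\in\Gamma_a$,
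$$T_a(x,\Gamma_L)\ge\mathbb P_x(\tau>a^\alpha,\ X^*_{a^\alpha}\le aL)\ge u_a(x)/2\ge cu(x).$$
In view of (4), we may discard a subset of $\Gamma_L$ of small Lebesgue measure. This gives a compact set $F\subset\Gamma$ with $T(x,F)\ge cu(x)$ on $\Gamma_a$. As $\inf_FM>0$, it follows that
$$cu\le M\le Cu\quad\text{on }\Gamma_a. \tag{8}$$

Consider the Markov kernel $\Pi(x,dy)=T(x,dy)M(y)/M(x)$ and the function $V=W/M\ge c$. By (3) and (8),
$$\Pi V\le\tfrac12V+C1_{\Gamma_a},\qquad\inf_{x\in\Gamma_a}\Pi(x,F)>0. \tag{9}$$

The measures $\Pi(x,\cdot)$ are mutually equivalent. Indeed, if $T_a(x,B)>0$ for one $x$, then the continuous function $T_{\sqrt a}1_B$ is not identically zero, and (H0) gives $T_a(\cdot,B)>0$ everywhere. So $\Pi$ is irreducible and aperiodic.

Moreover, $\Pi(x,B)$ dominates the kernel $c(1\vee|x|)^{-p}T(M1_B)(x)$, which is lower semicontinuous in $x$ and nowhere trivial. So $\Pi$ is a T-chain, and compact sets are petite [10, Theorem 6.2.5]. By (9) and [10, Proposition 5.5.4], $\Gamma_a$ is petite.

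We now apply the geometric ergodic theorem [10, Theorems 15.0.1 and 16.0.1]. It states that an irreducible aperiodic kernel satisfying the drift inequality in (9) for a petite set has an invariant probability $\pi$ with $\pi(V)<\infty$, and that for some $\rho<1$,
$$|\Pi^ng-\pi(g)|\le C\rho^nV\quad\text{whenever }|g|\le V.$$
With $\mu(f)=\pi(f/M)$, this says that $|T^nf-\mu(f)M|\le C\rho^nW$ for $|f|\le W$.

Apply $b^\beta T_b$ to this inequality and let $n\to\infty$. By (7), $\mu$ is invariant under every $b^\beta T_b$. Since $T_b1\le u\le W$ for $b\ge a$, the measure $\mu$ is finite. Multiply $M$ by a constant so that $\mu$ is a probability measure. Then $\mu(M)=\pi(1)=1$. Writing $b=a^nb'$ with $b'\in[a,a^2)$, we find $\eta>0$ such that
$$|b^\beta T_bf-\mu(f)M|\le Cb^{-\eta}W\qquad(b\ge a,\ |f|\le1+W). \tag{10}$$

**Step 4: conclusions 1–3.** Taking $f=1$ in (10) gives $M(x)=\lim_{t\to\infty}t^{\beta/\alpha}\mathbb P_x(\tau>t)$, uniformly on bounded sets. Hence $\beta=\beta_0$, and $M$ is continuous and homogeneous of degree $\beta$. Now (7) reads $Q_tM=M$.

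Write $\|\lambda\|_t=\int(t^{\beta/\alpha}+M)\,d|\lambda|$. By (8), (10) and scaling,
$$\|Q_t(x,\cdot)/M(x)-n_{t+s}\|_t\le C(s/t)^{\eta/\alpha}\qquad(s\ge|x|^\alpha,\ t\ge a^\alpha s).$$
Let $s=|x|^\alpha$ and $t\ge(2a^\alpha+1)s$. Applying this bound to the pairs $(t-s,s)$ and $(t-s,2s)$ gives $\|n_t-n_{t+s}\|_t\le C(s/t)^{\eta/\alpha}$. The pair $(t,s)$ then gives (1). For $s\le t\le(2a^\alpha+1)s$, the left side of (1) is bounded, by (8) and conclusion 1. This proves conclusion 2.

The density of $\mathbb P_x(\cdot\mid\tau>s)$ on $\mathcal F_t$ is $1_{\{\tau>t\}}\mathbb P_{X_t}(\tau>s-t)/\mathbb P_x(\tau>s)$. It converges pointwise to the probability density $1_{\{\tau>t\}}M(X_t)/M(x)$. Scheffé's lemma gives conclusion 3. Self-similarity follows from the homogeneity of $M$.

**Step 5: the apex.** By (1), $\mathbb P^\triangleleft_x(X_t\in\cdot)$ converges to $Mn_t$ in total variation as $x\to0$, at the stated rate. By the Markov property, the law of $(X_s)_{s\ge t}$ converges at the same rate. The limits are consistent in $t$. They define a self-similar Markov law $\mathbb P_0^\triangleleft$ on $\Gamma$-valued càdlàg paths indexed by $(0,\infty)$.

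For $x\in\Gamma_1$, the bounds $M\le CW$ and (8), together with (H1), give
$$\begin{aligned}\mathbb P^\triangleleft_x(X_1^*>L)&\le\frac C{u(x)}\,\mathbb E_x[W(X_1);X_1^*>L,\tau>1]\\&\le C\epsilon(L)+C\int_1^\infty r^{p-1}\min\{\epsilon(L),r^{-q}\}\,dr=:\epsilon'(L).\end{aligned}$$
By (H2), $\epsilon'(L)\to0$ as $L\to\infty$. By scaling,
$$\mathbb P_x^\triangleleft\Big(\sup_{0<s\le t}|X_s|>t^{1/(2\alpha)}\Big)\le\epsilon'(t^{-1/(2\alpha)})\qquad(|x|^\alpha\le t). \tag{11}$$
This bound passes to $x=0$: use the total variation convergence on $[h,t]$, then let $h\downarrow0$. So $X_{0+}=0$ almost surely under $\mathbb P^\triangleleft_0$, and we set $X_0=0$.

Fix a small $t$. We can couple $\mathbb P^\triangleleft_x$ and $\mathbb P^\triangleleft_0$ so that the paths agree on $[t,\infty)$ with probability tending to one as $x\to0$. By (11), their uniform distance on $[0,\infty)$ exceeds $2t^{1/(2\alpha)}$ with probability at most $2\epsilon'(t^{-1/(2\alpha)})+o(1)$. This proves Skorokhod continuity at $0$.

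The same coupling works at points of $\Gamma$. There $\mathbb P^\triangleleft_x(X_t\in\cdot)$ is continuous in total variation, by Lemma 5 and Scheffé's lemma. The bound (11) is replaced, for $h<\delta(x)$, by
$$\mathbb P^\triangleleft_x\Big(\sup_{s\le t}|X_s-x|<h\Big)\ge(1-Cth^{-\alpha})\inf_{|y-x|<h}M(y)/M(x).\qquad∎$$

## 4. Convex cones

In this section $\Gamma$ is any convex cone. Write $x\preceq y$ if $y-x\in\overline\Gamma$. Translating paths shows that $x\preceq y$ implies $u_R(x)\le u_R(y)$. Also $\delta(x+y)\ge\delta(x)+\delta(y)$ on $\overline\Gamma$. Fix $e\in\Gamma$ with $\delta(e)=1$. Then $|e|\ge1$, and $-e\preceq w\preceq e$ whenever $|w|\le1$.

**Lemma 8.** *The following hold, with constants independent of $R>0$.*

(a) *There is $N$ such that $u_R(x)\le CK^Nu_R(y)$ whenever $K\ge1$ and $x\preceq Ky$. In particular, $u_{R/K}\le CK^Nu_R$.*

(b) *$u(x)\,u_R(x+e)\le Cu_R(x)$ for $x\in\Gamma$.*

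(c) *$\int_{|z|>h}u_R(x+e+z)\,\nu(dz)\le C_h\,u_R(x+e)$ for $x\in\overline\Gamma$ and $h>0$.*

*Proof.* We start with a version of the box method of Bass and Burdzy [3]. Let
$$\chi_k=\inf\{t\ge0:\delta(X_t)\ge2^{-k}\},\qquad H(x)=\mathbb P_x(\chi_0<\tau).$$
There is $\kappa\in(0,1)$ with the following two properties, for every $r>0$.

* From a point with $\delta\ge r$, the process reaches $\{\delta\ge2r\}$ before $\tau$ with probability at least $\kappa$. This follows from Lemma 4 with $w=2e$ and scaling.
* From a point with $\delta<r$, the process is killed within time $r^\alpha$ with probability at least $\kappa$. Indeed, $\Gamma$ has a supporting hyperplane within distance $r$, and $\inf_{|\xi|=1}\mathbb P_0(\langle\xi,X_1\rangle>1)>0$ by Lemma 4 and compactness.

The first property gives $\mathbb P_x(\chi_k<\tau)\le\kappa^{-k}H(x)$.

On $\{\tau>1\}$, let $k\ge0$ be the least index with $\chi_k\le1/(k+1)$. It exists because $\chi_k=0$ for large $k$. If $k\ge1$, then after $\chi_k$ the path stays in $\{0<\delta<2^{1-k}\}$ for a time $1/(k(k+1))$. By the second property,
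$$u(x)\le H(x)\Big(1+\sum_{k\ge1}\kappa^{-k}(1-\kappa)^{\lfloor2^{(k-1)\alpha}/(k(k+1))\rfloor}\Big)\le CH(x).$$

(a) Lemma 4 with $w=0$ gives $u_2\ge cH\ge cu$. By scaling and iteration, $u_{R/K}\le CK^Nu_R$. Finally, $u_R(x)\le u_R(Ky)=u_{R/K}(y)$.

(b) If $\delta(y)\ge1$, then $y\succeq e/|e|$, and so $x+y\succeq(x+e)/|e|$. Translate a path started at $x$ by $x$, and apply the strong Markov property at its time $\chi_0$. This gives $u_R(2x)\ge H(x)\,u_R((x+e)/|e|)$. Now use (a) and $H\ge cu$.

(c) Choose $t_0$ so that, with probability at least $1/2$, the process without its jumps longer than $h$ moves by at most $1$ up to time $t_0$. Independently, the first longer jump $z$ occurs before $t_0$ with positive probability, and has law proportional to $1_{\{|z|>h\}}\nu(dz)$. Start from $x+2e$. On these events the path stays in $\Gamma$ until that jump, and then lands at a point $\succeq x+e+z$. So the integral is at most $C_hu_R(x+2e)$, and (a) finishes the proof. ∎

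## 5. Proof of Theorem 1 under (A)

Fix a unit vector $v\in\Gamma\cap\operatorname{supp}\sigma$. We first compare the survival probability with an expected exit time, an idea from [5].

Let $x\in\Gamma_1$ and $\zeta=\inf\{t:|X_t-x|>1\}$. By (2),
$$\mathbb E_x[\tau\wedge1]\le\mathbb E_x[\tau\wedge\zeta\wedge1]+\mathbb P_x(\zeta<\tau\wedge1)\le C\,\mathbb E_x[\tau\wedge\zeta\wedge1].$$
Fix $\lambda$ so large that $\delta(y+z)\ge1$ and $|y+z|>2$ whenever $|y|\le2$ and $z\in B(\lambda v,1)$. This ball has positive $\nu$-measure. By Lemma 4 and the compensation formula for jumps,
$$u(x)\ge c\,\mathbb P_x\big(\zeta\le1,\ \zeta<\tau,\ \delta(X_\zeta)\ge1\big)\ge c\,\mathbb E_x[\tau\wedge\zeta\wedge1].$$
Hence $\mathbb E_x[\tau\wedge1]\le Cu(x)$ on $\Gamma_1$. Markov's inequality and (2) now give
$$u_r(x)\le Cr^{-\alpha}u(x)\quad(r\le1),\qquad\mathbb P_x(X_1^*>r,\ \tau>1)\le Cr^{-\alpha}u(x)\quad(r\ge1).$$
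This proves (H2). It also proves (H1) with $q=\alpha$, once we know that $\beta_0<\alpha$.

Shrinking the cone can only increase $\beta_0$. So, to prove $\beta_0<\alpha$, we may assume that $\Gamma$ is a convex cone containing $v$. Let $f(s)=u_R(se)$, and let $G$ be as in Lemma 6.

There is $c_1\in(0,1]$ such that $w\succeq c_1e$ for all unit vectors $w$ in a neighbourhood of $v$. This neighbourhood has positive $\sigma$-measure, and on it $u_R(e+rw)\ge f(c_1r)$. So Lemma 8(c) with $x=0$ gives $G(1)\le Kf(1)$, with $K$ independent of $R$. By scaling, $G(s)\le Ks^{-\alpha}f(s)$ for all $s$. Since $f$ is nondecreasing, Lemma 6 yields, for $R\ge1$,
$$u_R(e)\ge cG(1)\ge cR^{1/K}G(R)\ge cR^{1/K-\alpha}u(e).$$
Thus $\beta_0\le\alpha-1/K$, and Proposition 7 applies. ∎

## 6. Proof of Theorem 1 under (B)

The main estimate says that conditioning on survival does not force early large moves, however close to the boundary the process starts.

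**Proposition 9.** *Under (B) there are $C,\gamma>0$ such that, for all $x\in\Gamma$,*
$$\mathbb P_x\Big(\sup_{s\le t}|X_s-x|>Ct^{1/(2\alpha)}\ \Big|\ \tau>1\Big)\le Ct^\gamma\qquad(0<t\le1), \tag{12}$$
$$u_R(x)\le Cu(x)\,u_R(x+e)\qquad(R\ge1). \tag{13}$$

*Proof.* We use induction on the number $m$ of constraints. When there are none, (12) follows from (2). Let $m\ge1$. Condition (B) is inherited by subsets of the constraints, so we may assume (12) for every proper subset.

Classify directions $v$ by the signs $(\operatorname{sgn}\ell_i(v))_{i\le m}$. Discarding a $\sigma$-null set, we assume that every direction considered satisfies (B) and lies in a class of positive $\sigma$-measure. The constants below are uniform over these directions. Put $[z]=\max_i|\ell_i(z)|\le|z|$.

**Step 1: distant faces can be ignored.** Let $J$ be a nonempty set of constraints. Let $\tau'$ and $u'$ refer to the set defined by the remaining constraints. We claim that, for $h>0$,
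$$u'(x)\le C_hu(x)\quad\text{if }x\in\Gamma\text{ and }\ell_j(x)\ge h\text{ for all }j\in J. \tag{14}$$
By the induction hypothesis there is $t=t(h)\in(0,1]$ such that, given $\tau'>1$, the path moves by less than $h$ up to time $t$ with probability at least $1/2$. Then $\mathbb P_x(\tau>t)\ge u'(x)/2$, and Lemma 8(a) gives (14).

Let $\zeta=\inf\{t:[X_t-x]>1\}$. If $x\in\Gamma$ and $[x]\ge1/2$, then $\ell_j(x)\ge1/2$ for some $j$. The induction hypothesis and (14), with $J=\{j\}$, give $\gamma'>0$ such that
$$\mathbb P_x(\zeta\le\varepsilon\mid\tau>1)\le C\varepsilon^{\gamma'}\qquad([x]\ge1/2,\ 0<\varepsilon\le1). \tag{15}$$

**Step 2: two estimates along a jump direction.** For $y\in\Gamma$ we claim that
$$u(y+rv)\le Cu(y+sv)\qquad(1\le s\le r), \tag{16}$$
$$\int_1^\infty u_R(y+e+rv)\,r^{-1-\alpha}dr\le Cu_R(y+e)\qquad(R>0). \tag{17}$$

For (16) we may assume $y+rv\in\Gamma$. If $r\le2s$, use $y+rv\preceq(r/s)(y+sv)$ and Lemma 8(a). If $r>2s$, let $J=\{j:\ell_j(v)\ne0\}$. When $J$ is empty, $u(y+rv)=u(y+sv)$. Otherwise, $\ell_j(y+sv)\ge s|\ell_j(v)|\ge\theta$ for all $j\in J$. (When $\ell_j(v)<0$, this follows from $\ell_j(y+rv)>0$.) By (14),
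$$u(y+rv)\le u'(y+rv)=u'(y+sv)\le Cu(y+sv).$$

For (17), put $y'=y+e$, and let $v'$ lie in the class of $v$. If $y'+rv\in\Gamma$, then
$$y'+rv\preceq2\theta^{-2}\big(y'+\tfrac12\theta rv'\big).$$
Indeed, for forms with $\ell_j(v)\ge0$ this is immediate from (B). If $\ell_j(v)<0$, then $\ell_j(y')>\theta r$, so $\ell_j(y'+\frac12\theta rv')\ge\ell_j(y')/2$. Lemma 8(a) now gives $u_R(y'+rv)\le Cu_R(y'+\frac12\theta rv')$. Average over $v'$ in the class, integrate in $r$, and apply Lemma 8(c).

**Step 3: proof of (13).** Fix $R\ge1$ and put
$$A(x)=\frac{u_R(x)}{u(x)u_R(x+e)},\qquad A_0=\sup_\Gamma A,\qquad A_1=\sup_{x\in\Gamma,\,[x]\ge1/2}A(x).$$
Note that $A_0\le1/u_R(e)<\infty$. We must bound $A_0$ independently of $R$.

Let $0<\varepsilon\le1$. By Lemma 8(a) and the strong Markov property,
$$u_R(x)\le C\,\mathbb P_x(\tau>2R^\alpha)\le C\,\mathbb E_x[u_R(X_{\zeta\wedge\varepsilon});\ \zeta\wedge\varepsilon<\tau].$$
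On $\{\zeta>\varepsilon\}$ we have $X_\varepsilon\preceq x+e$. By Lemma 8(a), this event contributes at most $C_\varepsilon u(x)u_R(x+e)$.

On $E=\{\zeta\le\varepsilon,\ \zeta<\tau\}$ we use
$$u_R(X_\zeta)\le A'\,u(X_\zeta)\,u_R(X_\zeta+e).$$
This always holds with $A'=A_0$. If $[x]<1/2$, then $[X_\zeta]\ge1/2$, so it holds with $A'=A_1$. We claim that, with $C$ independent of $\varepsilon$ and $R$,
$$\mathbb E_x[u(X_\zeta)u_R(X_\zeta+e);E]\le Cu_R(x+e)\,\mathbb E_x[u(X_\zeta);E]. \tag{18}$$

Let $K=3/\theta$. If the jump at $\zeta$ satisfies $[\Delta X_\zeta]\le2K$, then $X_\zeta+e\preceq(2K+2)(x+e)$, and Lemma 8(a) applies. By the compensation formula, the remaining jumps contribute at most
$$\mathbb E_x\int_0^{\varepsilon\wedge\zeta\wedge\tau}dt\int_{[v]>0}\sigma(dv)\int_{2K}^\infty u(X_t+rv)\,u_R(X_t+e+rv)\,r^{-1-\alpha}dr .$$
Apply (16) with $s\in[K,2K]$, and then (17). Since $X_t+e\preceq2(x+e)$ for $t<\zeta$, the last display is at most
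$$Cu_R(x+e)\,\mathbb E_x\int_0^{\varepsilon\wedge\zeta\wedge\tau}dt\int_{[v]>0}\sigma(dv)\int_K^{2K}u(X_t+sv)\,s^{-1-\alpha}ds .$$
Every jump $sv$ appearing here has $[sv]\ge3$, so it triggers $\zeta$. By the compensation formula again, this expectation is at most $\mathbb E_x[u(X_\zeta);E]$. This proves (18).

Since $\mathbb E_x[u(X_\zeta);E]\le\mathbb P_x(\zeta\le\varepsilon,\ \tau>1)$, we have shown that
$$A(x)\le C_\varepsilon+CA'\,\mathbb P_x(\zeta\le\varepsilon\mid\tau>1).$$
For $[x]<1/2$, take $\varepsilon=1$. This gives $A_0\le C+CA_1$. For $[x]\ge1/2$, (15) gives $A_1\le C_\varepsilon+C\varepsilon^{\gamma'}A_0$. Choosing $\varepsilon$ small, we get $A_0\le C$, which is (13).

**Step 4: long jumps are rare.** For $y\in\Gamma$ and $R>0$ put
$$G(s)=\int_s^\infty u_R(y+rv)\,r^{-1-\alpha}dr .$$
We claim that, uniformly in $y$, $v$ and $R$,
$$G(s)\le Cs^{-\alpha}u_R(y+sv)\qquad(s>0). \tag{19}$$
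If $y+sv\notin\Gamma$, both sides vanish by convexity. If $s\ge R$, the claim follows from (16) and scaling. Otherwise, scale so that $s=1\le R$. By (13), (16) and (17),
$$G(1)\le Cu(y+v)\int_1^\infty u_R(y+e+rv)r^{-1-\alpha}dr\le Cu(y+v)\,u_R(y+e).$$
As $y+e\preceq2(y+v+e)$, parts (a) and (b) of Lemma 8 bound this by $Cu_R(y+v)$. This proves (19). Lemma 6 then gives a uniform $\vartheta>0$ with
$$G(r)\le(s/r)^\vartheta G(s)\qquad(r\ge s). \tag{20}$$

**Step 5: proof of (12).** Write $\widehat{\mathbb P}=\mathbb P_x(\cdot\mid\tau>1)$. For $k\ge1$ put
$$I_k=(2^{-k},2^{1-k}],\qquad s_k=2^{-k/\alpha},\qquad r_k=2^{-k/(2\alpha)}.$$
If $Z\ge0$ depends only on the increments after time $2^{-k}$, then Lemma 8(a) gives
$$\widehat{\mathbb E}Z\le\frac{\mathbb P_x(\tau>2^{-k})}{u(x)}\,\mathbb EZ\le C2^{kN/\alpha}\,\mathbb EZ. \tag{21}$$

Let $N_k(r)$ count the jumps longer than $r$ during $I_k$. Under $\mathbb P_x$, the variable $N_k(s_k)$ is Poisson with mean independent of $k$. By Jensen's inequality and (21),
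$$\widehat{\mathbb E}N_k(s_k)\le\log\widehat{\mathbb E}\exp N_k(s_k)\le Ck.$$
The compensation formula gives
$$u(x)\,\widehat{\mathbb E}N_k(r)=\int_{I_k}\mathbb E_x\Big[\int_{|z|>r}u_{(1-t)^{1/\alpha}}(X_t+z)\,\nu(dz);\ \tau>t\Big]dt .$$
Therefore (20) implies
$$\widehat{\mathbb P}(N_k(r_k)\ge1)\le(s_k/r_k)^\vartheta\,\widehat{\mathbb E}N_k(s_k)\le Ck\,2^{-k\vartheta/(2\alpha)}.$$

Fix an integer $L\ge2N/\alpha+2$. Suppose that $N_k(r_k)=0$ but $\sup_{t\in I_k}|X_t-X_{2^{-k}}|>2Lr_k$. Then the path makes $L$ successive exits from balls of radius $r_k$, each centred at the current position and each within time $2^{-k}$. By (2), this has $\mathbb P_x$-probability at most $(C2^{-k/2})^L$. By (21), it has $\widehat{\mathbb P}$-probability at most $C2^{-k}$.

Sum over $k\ge j$. For some $\gamma>0$, outside an event of $\widehat{\mathbb P}$-probability at most $C2^{-\gamma j}$,
$$\sup_{s\le2^{1-j}}|X_s-x|\le\sum_{k\ge j}2Lr_k\le C2^{-j/(2\alpha)}.$$
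This proves (12) and closes the induction. ∎

We can now check the hypotheses of Proposition 7. Lemma 8(a) gives $\beta_0<\infty$ and the first part of (H2).

For the second part of (H2), control the path on $[0,t]$ by (12). By (2) and the argument for (21), the conditional probability of moving by more than $L$ during $[t,1]$ is at most $Ct^{-N/\alpha}L^{-\alpha}$. Let $L\to\infty$, and then $t\to0$.

For (H1), let $x\in\Gamma_1$ and let $r$ be large. Apply (12) at the point $x/r$ with $t=r^{-\alpha}$. Then use (13), the relation $x+e\preceq2e$ and Lemma 8(a):
$$\mathbb P_x(X_1^*>r,\ \tau>r^\alpha)\le Cr^{-\alpha\gamma}u_r(x)\le Cr^{-\alpha\gamma}U(r)\,u(x)\le Cr^{-\beta_0-\alpha\gamma/2}u(x).$$
For bounded $r\ge1$ the estimate is trivial. Proposition 7 completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Here $\sigma$ is carried by the coordinate directions, so (B) holds. The process $X^2-X^1$ is symmetric stable. Its survival probability in a half-line is classically of order $t^{-1/2}$, so $\beta_2=\alpha/2$.

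**Upper bound.** After a reflection and a relabelling, we may assume that the particles have positive jumps. Consider $n+1$ particles. Let $v$ be the last coordinate vector, so that $v\in\overline\Gamma$, and let $u'_R$ be the survival function of the first $n$ particles. Fix $y\in\Gamma$ and let $R\ge1$. By (19), (20), monotonicity and the scaled form of (14),
$$u_R(y+v)\ge cG(1)\ge cR^\vartheta G(R)\ge cR^{\vartheta-\alpha}u_R(y+Rv)\ge cR^{\vartheta-\alpha}u'_R(y).$$
Hence $\beta_{n+1}\le\beta_n+\alpha-\vartheta$, where $\vartheta>0$ depends on $n$. In particular, $\limsup\beta_n/n\le\alpha$.

**Lower bound.** Fix $0<p'<p<\alpha$ and let $\phi(y)=1+|y|^p$. Let $k(x,dy)$ be the law of $X^1_{2^\alpha-1}/2$ when $X^1_0=x$. By dominated convergence, $k\phi(x)/\phi(x)\to2^{-p}$ as $|x|\to\infty$. Choose $K$ such that $k\phi(x)\le2^{-p'}\phi(x)$ for $|x|>K$.

One-dimensional stable densities are $O((1+|y|)^{-1-\alpha})$. So there is a function $g$ with $B=\int g<\infty$ such that
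$$k(x,dy)\,\phi(y)/\phi(x)\le g(y)\,dy\qquad(|x|\le K).$$

Let $\Phi(x)=\prod_{i\le n}\phi(x_i)$. Suppose that exactly $j$ coordinates of $x$ lie in $[-K,K]$. In $T_2\Phi(x)$, keep only the requirement that these $j$ particles end in the correct order. By independence,
$$\frac{T_2\Phi(x)}{\Phi(x)}\le2^{-p'(n-j)}\frac{B^j}{j!}\le2^{-p'n}\exp(2^{p'}B).$$
Iterating, and using $\Phi\ge1$, we obtain $\beta_n\ge p'n-2^{p'}B/\log2$. Since $B$ does not depend on $n$, we have $\liminf\beta_n/n\ge p'$. Let $p'\uparrow\alpha$. ∎

## 8. Proof of Theorem 3

Let $w_\varphi=(1,-\varphi)$ and
$$\mathcal L_\varphi f(x)=\mathrm{p.v.}\!\int_{\mathbb R}\big(f(x+rw_\varphi)-f(x)\big)|r|^{-1-\alpha}dr .$$
Let $\lambda$ be the measure on $(0,1/2]$ with $\lambda((0,s])=(\log(1/s))^{-2}$. Note that $\int\log(2/\varphi)\,\lambda(d\varphi)<\infty$. Let $X$ be the symmetric stable process with generator
$$\mathcal L=\Lambda\mathcal L_1+\int\mathcal L_\varphi\,\lambda(d\varphi),$$
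where $\Lambda$ is a large constant. Its jump directions accumulate at the boundary of the quadrant from outside.

**Lower bound.** The half-plane $\{x_2>0\}$ satisfies (A), and hence (H2) by Section 5. The second coordinate is symmetric stable. So, from $(0,1/2)$, survival in the half-plane up to time $R^\alpha$ has probability at least $cR^{-\alpha/2}$ for $R\ge1$. By (H2) there is $L\ge1$ such that, given this survival, $X^*_{R^\alpha}\le LR$ with probability at least $1/2$. Translating the path gives, for the quadrant,
$$u_R(y)\ge cR^{-\alpha/2}\quad\text{if }y_1>LR\text{ and }y_2\ge1/2 .$$
Apply Lemma 8(c) with $x=0$ and $e=(1,1)$. Keep only the jumps $rw_\varphi$ with $LR<r<2LR$ and $\varphi\le1/(4LR)$. For $R\ge2$ this yields
$$u_R(e)\ge cR^{-\alpha}(\log R)^{-2}R^{-\alpha/2}.$$
Lemma 8(a) extends the bound to every starting point.

**Upper bound.** Let
$$S(x)=x_1+x_2,\qquad h(x)=(x_2)_+^{\alpha/2},\qquad F=h\,S^\alpha\,1_\Gamma .$$
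It is classical that $s_+^{\alpha/2}$ is harmonic on $(0,\infty)$ for the symmetric stable process (see [2]). So $\mathcal L_\varphi h=0$ on $\Gamma$.

The function $\mathcal LF$ is homogeneous of degree $\alpha/2$, so it suffices to estimate it at $x\in\Gamma$ with $S(x)=1$. The function $S$ is constant along $w_1$, and $x+rw_1\notin\Gamma$ for $r\le-1$. Hence
$$\mathcal L_1F(x)\le-\int_1^\infty(x_2+r)^{\alpha/2}r^{-1-\alpha}dr\le-2/\alpha .$$

For $\varphi\le1/2$, put $g(r)=(1+(1-\varphi)r)_+^\alpha$. Subtracting $\mathcal L_\varphi h(x)=0$ gives
$$\mathcal L_\varphi F(x)\le\mathrm{p.v.}\!\int h(x+rw_\varphi)\,(g(r)-1)\,|r|^{-1-\alpha}dr .$$
We split this integral into three ranges.

* For $r<-1/2$, the integrand is nonpositive.
* For $|r|\le1/2$, we have $h(x)\le1$, $|h(x+rw_\varphi)-h(x)|\le|r|^{\alpha/2}$, $|g(r)-1|\le C|r|$ and $|g(r)+g(-r)-2|\le Cr^2$. So this range contributes at most $C$.
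* For $r>1/2$, we have $h(x+rw_\varphi)\le1_{\{r<1/\varphi\}}$ and $g(r)\le Cr^\alpha$. So this range contributes at most $C\log(2/\varphi)$.

Consequently, for $\Lambda$ large, $\mathcal LF\le-S^{\alpha/2}$ on $\Gamma$.

The function $F$ is nonnegative, and smooth on $\Gamma$. By the same estimates, $\int_{|z|>1}F(x+z)\,\nu(dz)$ is locally bounded on $\Gamma$. Dynkin's formula on an exhaustion of $\Gamma$ by relatively compact open sets therefore gives
$$\int_0^\infty\mathbb E_x[S(X_t)^{\alpha/2};\tau>t]\,dt\le F(x).$$

By the density bound and Lemma 8(a), for a small fixed $\varepsilon>0$,
$$\mathbb P_x(|X_t|\le\varepsilon t^{1/\alpha},\ \tau>t)\le C\varepsilon^2\,\mathbb P_x(\tau>t/2)\le\tfrac12\mathbb P_x(\tau>t).$$
Since $S(y)\ge|y|$ on $\Gamma$, it follows that $\int_0^\infty t^{1/2}\,\mathbb P_x(\tau>t)\,dt<\infty$. The survival probability is nonincreasing in $t$, so it is $o(t^{-3/2})$. ∎
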